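\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\def\E{\mathbf{E}}
\def\P{\mathbf{P}}
\def\Z{\mathbb{Z}}
\def\C{\mathcal{C}}
\def\rest{\upharpoonright}
\DeclareMathOperator{\lift}{lift}

\title{Invariant monotone coupling cannot be decided}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two invariant labelings of a nonamenable Cayley graph may have a monotone coupling but no invariant one. We show that on every nonamenable Cayley graph it is undecidable when this happens, even for block factors of i.i.d. On a suitable hyperbolic group, the question cannot even be answered approximately. We also determine how much independent thinning restores invariance for all $1$-dependent labelings: on a nonamenable exact group, the threshold is the critical probability $p_c$. The corresponding statement for general invariant thinnings characterizes exact groups.
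\end{abstract}

\section{Introduction}

Let $G$ be the right Cayley graph of an infinite group $\Gamma$ with respect to a finite symmetric generating set $S$, and let $V=\Gamma$ be its vertex set. A random labeling of $V$ is \textit{invariant} if left multiplications preserve its law. Our labels come from finite partially ordered sets.

\begin{Definition}
A \textit{monotone coupling} of two random labelings $X$ and $Y$ is a random pair $(\tilde X,\tilde Y)$ with these marginal laws such that $\tilde X(v)\le\tilde Y(v)$ for all $v$ almost surely. If there is one, we write $X\preceq Y$. A coupling is \textit{invariant} if the pair is an invariant labeling.
\end{Definition}

Schramm and Lyons asked whether invariant labelings with $X\preceq Y$ always have an invariant monotone coupling. On amenable groups they do, by averaging \cite[Proposition 8.6]{AL}. Mester \cite{M} gave a counterexample with set valued labels on the $3$-regular tree $T_3$, and turned it into one with $\{0,1\}$-labels on the product $T_3\square C_n$ with a cycle.

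Invariant monotone couplings do exist in several important cases. Bowen \cite{Bo} found them for the wired and free uniform spanning forests on residually amenable groups. Lyons and Thom \cite{LT} found them for determinantal measures with ordered kernels on sofic groups. Ray and Spinka \cite{RS} obtained them from versions of Holley's condition, often after a preliminary thinning. Each of these results uses more about the processes than the relation $X\preceq Y$.

Mester's paper ends with the problem of finding a natural condition that ensures an invariant coupling. He observed that finite dependence is not enough, and that a small amount of noise does not help. We study the two questions that this suggests.

\begin{Question}\label{q.main}
Can one recognize the pairs $X\preceq Y$ that have an invariant monotone coupling? How much noise guarantees that there is one?
\end{Question}

For the first question, the processes must have finite descriptions. Give each vertex a uniform symbol from a finite set and a uniform number from $[0,1]$, all independent. A \textit{block factor} is specified by words $g_1,\ldots,g_m$ in $S$ and a table. The table gives the label of $v$ in terms of the symbols at $vg_1,\ldots,vg_m$ and the relative order of the numbers there. Block factors are invariant and finitely dependent.

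\begin{Theorem}\label{t.undec}
Let $G$ be any nonamenable Cayley graph. There are an integer $n$ and an algorithm that transforms a Turing machine into $\{0,1\}$-valued block factors $X\preceq Y$ on $G\square C_n$ with the following property: $X$ and $Y$ have an invariant monotone coupling if and only if the machine never halts.
\end{Theorem}

With a fixed finite set of set valued labels, the same holds on $G$ itself. So the question of Schramm and Lyons is trivial on amenable Cayley graphs and undecidable on all others. We will also see that the absence of an invariant coupling can always be proved by a mass transport of finite range, as it is in \cite{M}. Already on $T_3$, however, this range has no computable bound.

In Theorem~\ref{t.undec}, the order may need to be violated only very rarely. On some groups the undecidability survives a fixed error. A $\{0,1\}$-labeling has \textit{uniform finite energy} if the conditional probability of each value at a vertex, given all other labels, is bounded away from $0$.

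\begin{Theorem}\label{t.gap}
There are a Cayley graph of a hyperbolic group, with identity $o$, and a constant $c>0$ with the following property. No algorithm, given $\{0,1\}$-valued block factors $X\preceq Y$ with uniform finite energy, distinguishes between these two cases:
\begin{enumerate}
\item[(a)] there is an invariant monotone coupling;
\item[(b)] every invariant coupling has $\P(\tilde X(o)>\tilde Y(o))\ge c$.
\end{enumerate}
\end{Theorem}

Hyperbolic groups have solvable word problem, so all finite-dimensional distributions of these processes can be computed exactly. Since
\[
\P(\tilde X(o)\ne\tilde Y(o))=\E Y(o)-\E X(o)+2\P(\tilde X(o)>\tilde Y(o)),
\]
it follows that Ornstein's $\bar d$-distance, the minimum of the left side over invariant couplings, cannot be computed on this group even up to a fixed additive error.

We turn to the second question. Call a labeling \textit{$1$-dependent} if its restrictions to any two sets at distance at least $2$ are independent. Mester's example on $T_3$ is of this kind. Suppose the label set has a least element, and let $Z\subset V$ be a random set independent of $X$. The \textit{thinning} $X^Z$ agrees with $X$ on $Z$ and has the least label elsewhere.

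\begin{Definition}
An invariant random set $Z\subset V$ is \textit{symmetrizing} if $X^Z$ and $Y^Z$ have an invariant monotone coupling for all invariant $1$-dependent labelings $X\preceq Y$. It is \textit{hyperfinite} if for every $\delta>0$ there is an invariant pair $(Z,W)$ such that $\P(o\in W)\le\delta$ and all components of $Z\setminus W$ are finite.
\end{Definition}

The answer involves \textit{exact} groups, whose definition we recall in Section~\ref{s.thin}. They include all linear groups and all hyperbolic groups.

\begin{Theorem}\label{t.pc}
Let $\Gamma$ be exact and nonamenable. Then $\operatorname{Bernoulli}(p)$ site percolation on $G$ is symmetrizing if and only if $p\le p_c(G)$.
\end{Theorem}

\begin{Theorem}\label{t.exact}
Every hyperfinite invariant random subset of a Cayley graph is symmetrizing. The converse holds on $G$ if and only if $\Gamma$ is exact.
\end{Theorem}

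Theorem~\ref{t.exact} is close in spirit to a result of Jard\'on-S\'anchez, Mellick, Poulin and Wr\'obel \cite{JMPW}: a group is exact if and only if all weak limits of finite invariant random equivalence relations on it are amenable. Our example on a nonexact group is a weak limit of the same kind.

All the counterexamples come from one construction. Lalley's idea, reported and developed in \cite{M}, was to use a noninvariant object, an end of the tree, in a way that neither marginal reveals. We use a one-time pad to hide the solution of an arbitrary local rule in this way.

Undecidability in two dimensions is familiar from tilings; see \cite{AST} for results of that type about random local maps. Tilings alone would not prove Theorem~\ref{t.undec}, because on a free group the existence of an invariant random tiling is a finite linear problem (see \cite{Pi}). Our reduction uses the prescribed marginals as well.

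\begin{Remark}
These results concern the general question, and the examples are built for the purpose. They say nothing new about particular models such as spanning forests.
\end{Remark}

We use the following conventions. The identity is $o\notin S$, the degree is $d=|S|$, and $B_r$ is the ball of radius $r$ about $o$. The group acts on functions by $(\gamma\omega)(v)=\omega(\gamma^{-1}v)$. A \textit{copy} of a random object is one with the same law. Two invariant pairs $(X_1,X_2)$ and $(X_2,X_3)$ can be \textit{glued} into an invariant triple by making $X_1$ and $X_3$ conditionally independent given $X_2$.

\section{The mass-transport principle and flows}

Let $F(v,w,\omega)$ be nonnegative, measurable and invariant under the diagonal action of $\Gamma$. The mass-transport principle \cite{BLPS1} states that for an invariant labeling $\omega$,
\[
\E\sum_v F(o,v,\omega)=\E\sum_v F(v,o,\omega).
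\]
It also holds for bounded signed $F$ supported on pairs of neighbors. We first note, by linear programming duality, that this principle is the only obstruction to an invariant monotone coupling.

\begin{Proposition}\label{p.dual}
Invariant labelings $X$ and $Y$ have no invariant monotone coupling if and only if, for some $r$, there are
\begin{itemize}
\item functions $f,g$ of the labels in $B_{r+1}$ with $\E f(X)>\E g(Y)$, and
\item a mass transport $F$ between neighbors, depending only on the labels within distance $r$ of the sender,
\end{itemize}
such that for every pair of labelings $\omega=(x,y)$ with $x\le y$,
\begin{equation}\label{e.cert}
\sum_v F(o,v,\omega)-\sum_v F(v,o,\omega)\ge f(x)-g(y).
\end{equation}
\end{Proposition}

\begin{proof}
Taking expectations in \eqref{e.cert} rules out an invariant monotone coupling.

For the converse, consider the following linear conditions on a nonnegative measure on the ordered pairs of labelings of $B_{r+1}$. Its marginals are the laws of $X\rest B_{r+1}$ and $Y\rest B_{r+1}$, and for each $s\in S$, the patterns $\omega\rest B_r$ and $(s^{-1}\omega)\rest B_r$ have the same law. If these conditions can be met for all $r$, then a subsequential limit is an invariant monotone coupling.

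Otherwise, Farkas's lemma gives $r$ and functions $f,g,h_s$ such that $\E f(X)>\E g(Y)$ and
\[
\sum_{s\in S}\bigl[h_s(\omega\rest B_r)-h_s((s^{-1}\omega)\rest B_r)\bigr]\ge f(x)-g(y)
\]
whenever $x\le y$. Adding constants, we may take $h_s\ge0$. Let each vertex $v$ send the mass $h_s((v^{-1}\omega)\rest B_r)$ to $vs^{-1}$.
\end{proof}

\begin{Remark}
If $\Gamma$ has solvable word problem, the linear program above can be written down from the descriptions of two block factors. Thus nonexistence of an invariant monotone coupling can be confirmed in finite time. For such nonamenable groups, Theorem~\ref{t.undec} shows that existence is $\Pi^0_1$-complete, and that no computable function of the descriptions bounds the necessary $r$.
\end{Remark}

On a general nonamenable graph, the role of an end will be played by a flow to infinity. The next lemma is well known; see Block and Weinberger \cite{BW}.

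\begin{Lemma}\label{l.flow}
If $G$ is nonamenable, there are an integer $N$ and an antisymmetric function $\theta$ on directed edges, with values in $\{-N,\ldots,N\}$, such that $\sum_{s\in S}\theta(v,vs)=1$ for every $v$.
\end{Lemma}

\begin{proof}
Choose $N$ so that every finite set $U$ has at least $|U|/N$ boundary edges. Given a finite $U$, join a source to each of its vertices with capacity $1$. Give the edges of $G$ capacity $N$, and regard $V\setminus U$ as the sink. Every cut has capacity at least $|U|$. By the max-flow min-cut theorem, there is an integer flow with net outflow $1$ at each vertex of $U$. Let $U$ increase to $V$ and take a subsequential limit.
\end{proof}

\section{The one-time pad trick}

\begin{Definition}
A \textit{local problem} consists of
\begin{itemize}
\item block factors $\xi$ and $\eta$, with values in finite sets $A$ and $B$;
\item a finite nonempty set $Q$ of \textit{hidden labels};
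\item a list $f_0=o,f_1,\ldots,f_k$ of group elements, called the \textit{window} (repetitions are allowed);
\item a \textit{rule} $\C\subset A\times B\times Q^{k+1}$.
\end{itemize}
An \textit{attempt} is a random triple $(\tilde\xi,\tilde\eta,\zeta)$, where $\tilde\xi$ and $\tilde\eta$ are copies of $\xi$ and $\eta$, and $\zeta$ is a $Q$-labeling. It \textit{succeeds at $v$} if
\[
\bigl(\tilde\xi(v),\tilde\eta(v),\zeta(vf_0),\ldots,\zeta(vf_k)\bigr)\in\C .
\]
A \textit{solution} is an attempt that almost surely succeeds everywhere.
\end{Definition}

The law of $\zeta$ is not prescribed, and it need not be invariant. We now encode a local problem by two set valued labelings, ordered by inclusion.

\begin{Lemma}\label{l.pad}
From a local problem one can construct block factors $X$ and $Y$ whose labels are nonempty subsets of a finite set $\Sigma$, depending only on $A,B,Q,k$, with the following properties.
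\begin{enumerate}
\item[(a)] If the problem has a solution, then $X\preceq Y$. If it has an invariant solution, then $X$ and $Y$ have an invariant monotone coupling.
\item[(b)] Every coupling $(\tilde X,\tilde Y)$ determines, equivariantly, an attempt $(\tilde\xi,\tilde\eta,\zeta)$ and vectors $q_v\in Q^{k+1}$ such that
\begin{align*}
\tilde X(v)\subset\tilde Y(v)&\quad\Longrightarrow\quad(\tilde\xi(v),\tilde\eta(v),q_v)\in\C,\\
\tilde X(vf_i)\subset\tilde Y(vf_i)&\quad\Longrightarrow\quad q_v(i)=\zeta(vf_i).
\end{align*}
\item[(c)] If $\xi$ and $\eta$ are constant and the window lies in $B_1$, then $X$ and $Y$ are $1$-dependent.
\end{enumerate}
\end{Lemma}

\begin{proof}
Identify $Q$ with a cyclic group. Let $\alpha(v,i)$, for $v\in V$ and $0\le i\le k$, be i.i.d. uniform elements of $Q$, independent of $\xi$. Put
\[
a(v):=\bigl(\xi(v),\ (\alpha(v,i))_i,\ (\alpha(vf_i^{-1},i))_i\bigr).
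\]
Thus $\alpha(v,i)$ is seen at $v$ and at $vf_i$, and nowhere else. Define $b(v)$ in the same way from $\eta$ and an i.i.d. uniform family $\beta$ independent of $\eta$.

Call $(x,p,p')\in A\times Q^{k+1}\times Q^{k+1}$ and $(y,t,t')\in B\times Q^{k+1}\times Q^{k+1}$ \textit{compatible} if
\[
(x,y,t-p)\in\C\qquad\text{and}\qquad t'_i-p'_i=t_0-p_0\ \text{ for all } i.
\]
Let $\Sigma$ be the disjoint union of these two product sets, and define
\[
X(v):=\{a(v)\},\qquad Y(v):=\{b(v)\}\cup\{a: a\text{ is compatible with }b(v)\}.
\]
Then $X$ determines $(\xi,\alpha)$, and $Y$ determines $(\eta,\beta)$. Inclusion holds at $v$ exactly when $a(v)$ and $b(v)$ are compatible. Part (c) is immediate.

For (a), take a solution and an independent copy of $\alpha$, and set
\[
\beta(v,i):=\alpha(v,i)+\zeta(vf_i).
\]
Conditionally on the solution, $\beta$ is i.i.d. uniform. Hence both marginals are correct, whatever the law of $\zeta$ may be. Compatibility holds everywhere, and the construction is equivariant.

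For (b), recover $(\tilde\xi,\alpha)$ and $(\tilde\eta,\beta)$ from the coupling, and put
\[
q_v(i):=\beta(v,i)-\alpha(v,i),\qquad \zeta(v):=q_v(0).
\]
The first compatibility condition at $v$ gives the first implication. The second condition at $vf_i$ gives the second.
\end{proof}

\section{Ordered $\{0,1\}$-labels on $G\square C_n$}

Next we arrange that a monotone coupling exists for every local problem, without changing whether an invariant one exists. We also pass to $\{0,1\}$-labels by a variant of the lift used in \cite{M}.

\begin{Proposition}\label{p.reduce}
Let $G$ be nonamenable. From a local problem one can effectively construct $\{0,1\}$-valued block factors $X\preceq Y$ on $G\square C_n$ with the following properties.
\begin{enumerate}
\item[(a)] If the problem has an invariant solution, then $X$ and $Y$ have an invariant monotone coupling.
\item[(b)] If an invariant coupling of $X$ and $Y$ violates the order at the identity with probability $\delta$, then some invariant attempt fails at $o$ with probability at most $K\delta$.
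\end{enumerate}
The numbers $n$ and $K$ depend only on $G$, $|A|$, $|B|$, $|Q|$ and $k$.
\end{Proposition}

\begin{proof}
Take $N$ and $\theta$ from Lemma~\ref{l.flow}. We define an enlarged problem. Append the elements of $S$ to the window, and add to $Q$ the set $\{-N,\ldots,N\}^S$ of \textit{flow labels}. An attempt now succeeds at $v$ if one of the following holds:
\begin{enumerate}
\item[(i)] all hidden labels in the window of $v$ lie in $Q$, and the original rule holds at $v$;
\item[(ii)] all of them are flow labels, $\sum_s\zeta(v)(s)=1$, and $\zeta(v)(s)=-\zeta(vs)(s^{-1})$ for all $s\in S$.
\end{enumerate}
The enlarged problem always has a solution: take $\zeta(v)(s)=\theta(v,vs)$ and any coupling of $\xi$ and $\eta$. Every solution of the original problem also solves it.

Consider an invariant attempt at the enlarged problem that fails at $o$ with probability $\delta'$. Let $v$ send to $vs$ the signed mass $\zeta(v)(s)$ if $v$ has a flow label, and nothing otherwise. The mass sent by $o$ minus the mass received by $o$ is $0$ in case (i) and $2$ in case (ii). It is always at least $-2Nd$, and its mean is zero. So case (ii) has probability at most $Nd\delta'$. Replace all flow labels by one fixed element of $Q$. This gives an invariant attempt at the original problem that fails at $o$ with probability at most $(1+Nd)\delta'$.

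Apply Lemma~\ref{l.pad} to the enlarged problem, and call the resulting labelings $X_0\preceq Y_0$. They satisfy (a). By Lemma~\ref{l.pad}(b), the attempt determined by a coupling succeeds at $o$ whenever inclusion holds throughout the window. So they also satisfy (b), with the constant $K_0=(1+Nd)(k+d+1)$. This proves the set valued version on $G$.

Now write $\Sigma=\{1,\ldots,m\}$ and put $n=2m+3$. For $T\subset\Sigma$, let
\[
c(T):=\{0,1\}\cup\{2j+1:j\in T\}\subset\Z_n .
\]
The only two adjacent points of $c(T)$ are $0$ and $1$. Therefore
\begin{equation}\label{e.code}
c(T)+t\subset c(T')+t'\quad\Longleftrightarrow\quad t=t'\text{ and }T\subset T'.
\end{equation}
Let $t(v)$, $v\in V$, be i.i.d. uniform elements of $\Z_n$, independent of $X_0$. Define
\[
\lift(X_0)(v,j):=1\quad\text{if and only if}\quad j\in c(X_0(v))+t(v).
\]
This is a block factor on $\Gamma\times\Z_n$. Indeed, we may take $t(v)$ to be the position of the largest source number in $\{v\}\times\Z_n$, and use the source at that position as the source of $X_0$ at $v$. Put $X:=\lift(X_0)$ and $Y:=\lift(Y_0)$.

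A monotone coupling of $X_0$ and $Y_0$ lifts to one of $X$ and $Y$ if we use the same independent $t$ for both, and invariance is preserved. Conversely, by \eqref{e.code}, an invariant coupling of $X$ and $Y$ can be decoded into an invariant coupling of $X_0$ and $Y_0$. If inclusion fails at $o$ after decoding, then the order is violated somewhere in $\{o\}\times\Z_n$. This has probability at most $n\delta$, so we may take $K=nK_0$.
\end{proof}

\section{Machines on random paths}

In this section we prove Theorem~\ref{t.undec}. We first express nonhalting by the existence of certain bijections.

Fix a deterministic universal Turing machine with a one-way infinite tape. We may assume that its head never leaves the tape and that it never returns to its initial state. By making it count its steps, we may also assume that it visits infinitely many cells whenever it does not halt.

Write its configurations as words over a finite alphabet $\Delta$. A letter records the content of a cell, and also the state if the head is there. Call a word \textit{full} if its last letter carries a head. There is a length-preserving map $\Phi$ on words, with each output letter determined by the corresponding input letter and its neighbors, that performs one step of the machine on every configuration that is not full. It fixes the halting configurations. Its values on other words do not matter.

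Let $u=u(1)\cdots u(m)\in\Delta^m$ be an initial configuration. For $\ell>m$, let $u_\ell$ be $u$ padded with blanks to length $\ell$. We call these words \textit{initial}; no word of length at most $m$ is called initial. For words of equal length, write $w\to w'$ if one of the following holds:
\begin{enumerate}
\item[(1)] $w$ is not initial and $w'=w$;
\item[(2)] $w$ is not full and $w'=\Phi(w)$;
\item[(3)] $w$ is full and $w'$ is initial.
\end{enumerate}

\begin{Lemma}\label{l.hall}
If the machine does not halt from $u$, then for every $\ell$ there is a bijection $\sigma_\ell$ of $\Delta^\ell$ with $w\to\sigma_\ell(w)$ for all $w$. If it halts, then for some $\ell$, two uniform elements $w,w'$ of $\Delta^\ell$ cannot be coupled so that $w\to w'$ almost surely.
\end{Lemma}

\begin{proof}
Suppose that the machine does not halt. For $\ell\le m$, use the identity. For $\ell>m$, follow $u_\ell,\Phi(u_\ell),\ldots$ up to the first full word. These words are distinct. Let $\sigma_\ell$ permute them cyclically and fix all other words.

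Suppose that the machine halts. Take $\ell>m$ so large that the head never reaches cell $\ell$, and let $O=\{\Phi^j(u_\ell):j\ge0\}$. No word of $O$ is full, and the machine never returns to $u_\ell$. Thus $w\in O$ and $w\to w'$ imply $w'\in O\setminus\{u_\ell\}$. The latter set has smaller uniform measure than $O$.
\end{proof}

We now place these words on the graph. Give each vertex two independent uniform symbols $\pi^-(v),\pi^+(v)\in S\cup\{*\}$. Draw an \textit{arrow} from $v$ to $vs$ if $\pi^+(v)=\pi^-(vs)=s$. Each vertex has at most one incoming and at most one outgoing arrow. The probability that a self-avoiding path of $j$ arrows starts at $o$ is at most $(d/(d+1)^2)^j$, and the same bound holds for paths ending at $o$. So the components are almost surely finite directed paths and cycles. For each $\ell\ge1$, there is a positive probability that $o$ is the first vertex of a path component with exactly $\ell$ vertices.

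Give the vertices i.i.d. uniform letters from $\Delta$, independent of the arrows. Then each path carries a word. We also \textit{flag} some vertices, as follows.
\begin{itemize}
\item If $v$ is the $i$th vertex of a path and $i\le m$, flag it if its letter is $u(i)$ and it is not the last vertex.
\item Flag any other vertex if its letter is the blank.
\end{itemize}
A path carries an initial word exactly when all its vertices are flagged. Let $\xi(v)$ record the generators of the arrows into and out of $v$, its letter and its flag. The flag can be found by following at most $m$ arrows backwards, so $\xi$ is a block factor. Its table can be computed from $u$ without solving the word problem. Let $\eta$ be a copy of $\xi$.

In (1) and (3), replace ``initial'' by ``flagged everywhere.'' The relation $w\to w'$ then becomes a regular language, independent of $u$, over the alphabet of pairs of letters with flags. Indeed, each of (1)--(3) can be checked in one pass with bounded memory. Fix a deterministic finite automaton for this language. Let $Q$ consist of its states and one extra nonaccepting state $\dagger$, which every input sends to itself.

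Our local problem has the window $B_1$. Its rule at $v$ requires the following.
\begin{itemize}
\item The labels $\tilde\xi(v)$ and $\tilde\eta(v)$ record the same arrows.
\item The state $\zeta(v)$ results from reading the letters and flags of $\tilde\xi(v)$ and $\tilde\eta(v)$, beginning in the state of the predecessor of $v$. If there is no predecessor, we begin in the starting state.
\item If $v$ has no successor, then $\zeta(v)$ is accepting.
\end{itemize}

\begin{Proposition}\label{p.machine}
If the machine does not halt from $u$, this problem has an invariant solution. If it halts, the problem has no solution.
\end{Proposition}

\begin{proof}
In the first case, start with $\xi$. Keep its arrows, apply $\sigma_\ell$ to the word on each path with $\ell$ vertices, and keep the letters on cycles. Given the arrows, the new letters are again i.i.d. uniform. After recomputing the flags, we have a copy of $\eta$. Let $\zeta$ record the run of the automaton on each path, and let $\zeta=\dagger$ on cycles. This is a solution. It is invariant because it is an equivariant function of $\xi$.

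In the second case, take $\ell$ from Lemma~\ref{l.hall}, and suppose that there is a solution. Its two labelings have the same arrows. Condition on $o$ being the first vertex of a path component with $\ell$ vertices. In each marginal, the letters are independent of the arrows, so both words on this path are uniform. The rule forces $w\to w'$, which contradicts the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.undec}]
Given a Turing machine, let $u$ make the universal machine simulate it. Apply Proposition~\ref{p.reduce} to the problem above. The sets $A,B,Q$ and the window do not depend on $u$, so neither does $n$. Proposition~\ref{p.machine}, together with parts (a) and (b) of Proposition~\ref{p.reduce}, the latter with $\delta=0$, gives the result.
\end{proof}

\section{A hyperbolic example with a gap}

To prove Theorem~\ref{t.gap}, we need a problem that cannot be solved even with rare errors. Property (T) supplies one.

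We use the version of the Rips construction due to Ollivier and Wise \cite{OW}: every finitely presented group is a quotient $\Gamma/H$, where $\Gamma$ is torsion-free and hyperbolic and $H$ is a nontrivial normal subgroup with property (T). By the Novikov--Boone theorem, we may choose $\Gamma/H$ with unsolvable word problem. Then no algorithm decides whether a given word represents an element of $H$. The group $\Gamma$ is nonamenable, because $H$ is infinite and has property (T).

Property (T) gives generators $h_1,\ldots,h_m$ of $H$ and a constant $C$ with the following property \cite{BHV}. In every unitary representation of $H$, each vector $\varphi$ is within distance $C\max_i\|h_i\varphi-\varphi\|$ of an invariant vector. Consequently,
\begin{equation}\label{e.T}
\|g\varphi-\varphi\|\le 2C\max_i\|h_i\varphi-\varphi\|\qquad\text{for all }g\in H.
\end{equation}

Given a word $g$, consider the local problem with constant $\xi$ and $\eta$, hidden labels $Q=\{1,2,3\}$, window $o,h_1,\ldots,h_m,g$, and rule
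\[
\zeta(vh_1)=\cdots=\zeta(vh_m)=\zeta(v)\ne\zeta(vg).
\]

\begin{Proposition}\label{p.T}
If $g\notin H$, this problem has an invariant solution. If $g\in H$, then every invariant attempt fails at $o$ with probability at least $1/(1+4C^2)$.
\end{Proposition}

\begin{proof}
Suppose that the image $\bar g$ of $g$ in $\Gamma/H$ is nontrivial. Fix a periodic coloring of the cyclic group $\langle\bar g\rangle$ by $Q$ in which consecutive powers have different colors. Left multiplications carry it to finitely many colorings of any given coset $x\langle\bar g\rangle$. Choose one of these uniformly and independently on each coset, and pull the result back to $\Gamma$. This is an invariant solution.

Now let $g\in H$, and suppose that an invariant $\zeta$ fails at $o$ with probability $\delta$. Let $e_1,e_2,e_3$ be the standard basis of $\mathbb C^3$. Regard $\varphi=e_{\zeta(o)}$ as a vector in the space of $\mathbb C^3$-valued square integrable functions of $\zeta$. The group acts unitarily on this space, and
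\[
\|\gamma\varphi-\varphi\|^2=2\P(\zeta(\gamma)\ne\zeta(o)).
\]
Hence \eqref{e.T} gives $1-\delta\le\P(\zeta(g)\ne\zeta(o))\le4C^2\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.gap}]
Apply Proposition~\ref{p.reduce}. The numbers $n$ and $K$ do not depend on $g$, and $\Gamma\times\Z_n$ is hyperbolic. We obtain $X\preceq Y$, which have an invariant monotone coupling if $g\notin H$. If $g\in H$, every invariant coupling violates the order at the identity with probability at least $c_0=1/(K(1+4C^2))$.

To obtain uniform finite energy, we perturb the labels, as in \cite{M}. Fix a rational $\varepsilon\in(0,c_0/2)$. Independently at each vertex, replace the label by a fair bit with probability $\varepsilon$. The resulting $X^\varepsilon$ and $Y^\varepsilon$ are block factors with uniform finite energy. Using the same noise for both labelings preserves monotonicity and invariance of a coupling.

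Conversely, an invariant coupling of $X^\varepsilon$ and $Y^\varepsilon$ can be glued to $(X,X^\varepsilon)$ and $(Y^\varepsilon,Y)$. This gives an invariant coupling of $X$ and $Y$ whose probability of violation is larger by at most $\varepsilon$. Thus, with $c=c_0/2$, the perturbed pair is in case (a) if $g\notin H$ and in case (b) if $g\in H$. An algorithm distinguishing the cases would decide membership in $H$.
\end{proof}

\section{Thinning and exactness}\label{s.thin}

We now prove Theorems~\ref{t.pc} and~\ref{t.exact}, beginning with the positive direction.

\begin{Lemma}\label{l.finite}
An invariant random set with only finite components is symmetrizing. So is every weak limit of symmetrizing sets. In particular, hyperfinite sets are symmetrizing.
\end{Lemma}

\begin{proof}
Let $X\preceq Y$ be invariant and $1$-dependent, and fix a monotone coupling. Suppose that $Z$ has finite components. Independently for each component, choose a uniform vertex $v$ in it, translate a copy of the coupling by $v$, and restrict it to the component. Put the least label outside $Z$. The resulting pair is invariant and ordered. Distinct components are at distance at least $2$, so its marginals are $X^Z$ and $Y^Z$.

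If $Z_k\to Z$ in law, then $X^{Z_k}\to X^Z$ and $Y^{Z_k}\to Y^Z$ in law. A subsequential limit of invariant monotone couplings is again invariant and monotone. Finally, a hyperfinite $Z$ is the limit of the sets $Z\setminus W$ as $\delta\to0$.
\end{proof}

We use two known descriptions of exactness.
\begin{enumerate}
\item[(E1)] $\Gamma$ is exact if and only if for every $\varepsilon>0$ there are $r$ and probability vectors $a_v$, supported on $vB_r$, such that $\|a_v-a_w\|_1\le\varepsilon$ for all neighbors $v,w$. This is property A; see \cite{HR,Oz}.
\item[(E2)] If $\Gamma$ is not exact, there are $\varepsilon\in(0,1)$ and finite sets $F_k\subset V$ such that deleting at most $\varepsilon|F_k|$ vertices from $F_k$ always leaves a component with more than $k$ vertices. This is Elek's theorem that locally hyperfinite graphs have property A \cite{El}.
\end{enumerate}

We also need a standard way to round probability vectors; compare \cite{KT}.

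\begin{Lemma}\label{l.round}
Suppose that $(Z,(a_v)_{v\in V})$ is invariant, where $a_v$ is a probability vector supported on $vB_r$. Using independent randomness, one can construct a jointly invariant set $W$ such that each component of $Z\setminus W$ has at most $|B_r|$ vertices and
\[
\P(o\in W)\le\sum_{s\in S}\E\bigl[\|a_o-a_s\|_1;\ o,s\in Z\bigr].
\]
\end{Lemma}

\begin{proof}
Take an independent unit rate Poisson process of points $(x,y,t)\in V\times[0,1]\times[0,\infty)$. Among the points with $y<a_v(x)$, choose the one with the least $t$, and call its first coordinate $c(v)$. Thus $c(v)\in vB_r$.

Given $v$ and $w$, consider the earliest point with $y<\max(a_v(x),a_w(x))$. If it also has $y<\min(a_v(x),a_w(x))$, then $c(v)=c(w)$. So the conditional probability that $c(v)\ne c(w)$ is at most $\|a_v-a_w\|_1$.

Let $W$ consist of the $v\in Z$ having a neighbor $w\in Z$ with $c(w)\ne c(v)$. On each component of $Z\setminus W$ the map $c$ is constant, so the component lies in a ball of radius $r$.
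\end{proof}

\begin{Proposition}\label{p.exact}
Let $\Gamma$ be exact, and let $Z$ be invariant and not hyperfinite. There are $1$-dependent block factors $X\preceq Y$ such that $X^Z$ and $Y$ have no invariant monotone coupling. In particular, $Z$ is not symmetrizing.
\end{Proposition}

\begin{proof}
Choose $\delta>0$ for which the condition defining hyperfiniteness fails, and put $\varepsilon=\delta/d$. Apply (E1) with $\varepsilon/3$. Let $Q$ be a finite $\varepsilon/3$-net in the set of probability vectors on $B_r$. Consider the local problem with constant $\xi,\eta$, hidden labels $Q$, window $B_1$, and rule
\[
\|\zeta(v)-s\,\zeta(vs)\|_1\le\varepsilon\qquad\text{for all }s\in S.
\]
Choosing $\zeta(v)\in Q$ closest to $v^{-1}a_v$ gives a solution. Lemma~\ref{l.pad} therefore gives $1$-dependent block factors $X\preceq Y$.

Suppose that $X^Z$ and $Y$ have an invariant monotone coupling. By gluing, we get an invariant triple $(\tilde X,Z,\tilde Y)$ with $\tilde X(v)\subset\tilde Y(v)$ for all $v\in Z$. Take $\zeta$ from Lemma~\ref{l.pad}(b), and put $a'_v=v\,\zeta(v)$. The two implications in that lemma show that $\|a'_v-a'_w\|_1\le\varepsilon$ whenever $v,w\in Z$ are neighbors. Lemma~\ref{l.round} now contradicts the choice of $\delta$.

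The last assertion follows by gluing with the invariant ordered pair $(Y^Z,Y)$.
\end{proof}

The next argument uses Schramm's idea \cite{Sch} that hyperfiniteness passes from a local limit to the approximating sequence.

\begin{Proposition}\label{p.nonexact}
If $\Gamma$ is not exact, then some symmetrizing set is not hyperfinite.
\end{Proposition}

\begin{proof}
Take $\varepsilon$ and $F_k$ from (E2), and put $\lambda=\varepsilon/(2(d+1))$. Select each $\gamma\in\Gamma$ independently with probability $\lambda/|F_k|$, and call $\gamma F_k$ its \textit{tile}. Let $Z_k$ be the set of $v$ such that exactly one selected element has a tile meeting $vB_1$, and this tile contains $v$. Neighbors in $Z_k$ belong to the same tile, so $Z_k$ has finite components. Pass to a subsequence along which $Z_k$ converges in law to some $Z$. By Lemma~\ref{l.finite}, $Z$ is symmetrizing.

Suppose that $Z$ is hyperfinite. Fix $\delta>0$ and a corresponding $W$. Call $v$ \textit{good} if it belongs to $Z\setminus W$ and its component there lies in $vB_r$. Choose $r$ so that $\P(o\in Z\text{ is not good})\le2\delta$. Let $a_v$ be uniform on the component of $v$ if $v$ is good, and the point mass at $v$ otherwise. Then
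\begin{equation}\label{e.reiter}
\E\bigl[\|a_o-a_s\|_1;\ o,s\in Z\bigr]\le8\delta\qquad(s\in S).
\end{equation}
By Jensen's inequality, \eqref{e.reiter} still holds after replacing $a_v$ by $\E[a_v\mid Z]$. By martingale convergence, it holds with $9\delta$ for the vectors $\E[a_v\mid Z\cap vB_R]$ when $R$ is large.

These last vectors are given by an equivariant local rule; on patterns of probability zero, use the point mass at $v$. Apply the same rule to $Z_k$. By weak convergence, \eqref{e.reiter} then holds for $Z_k$ with $10\delta$ when $k$ is large. Lemma~\ref{l.round} gives a set $W_k$, jointly invariant with the tiles, such that $\P(o\in W_k)\le10d\delta$ and the components of $Z_k\setminus W_k$ have at most $|B_r|$ vertices.

Take such a $k\ge|B_r|$. Let each selected element send unit mass to every vertex of its tile outside $Z_k\setminus W_k$. By (E2), it sends more than $\varepsilon|F_k|$, so the expected mass sent by $o$ is at least $\lambda\varepsilon$.

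If $o\in Z_k$, it receives mass at most $1$, and only when $o\in W_k$. If $o\notin Z_k$, each unit it receives gives a pair of distinct selected elements $\gamma,\gamma'$ with $o\in\gamma F_k$ and $\gamma'F_k\cap B_1\ne\varnothing$. The expected number of such pairs is at most $(d+1)\lambda^2=\lambda\varepsilon/2$. The mass-transport principle gives
\[
\lambda\varepsilon\le10d\delta+\lambda\varepsilon/2,
\]
which is false for small $\delta$.
\end{proof}

Lemma~\ref{l.finite} and Propositions~\ref{p.exact} and~\ref{p.nonexact} prove Theorem~\ref{t.exact}.

\begin{proof}[Proof of Theorem~\ref{t.pc}]
Let $Z$ be $\operatorname{Bernoulli}(p)$ site percolation. On a nonamenable Cayley graph there are no infinite clusters for $p\le p_c$ \cite{BLPS1,BLPS2}, so Lemma~\ref{l.finite} applies.

Let $p>p_c$. By Proposition~\ref{p.exact}, it suffices to check that $Z$ is not hyperfinite. Benjamini, Lyons and Schramm \cite[Theorem 3.1]{BLS} showed that supercritical Bernoulli percolation on a nonamenable Cayley graph contains a nonempty random subgraph $Z'$ with positive isoperimetric constant, such that $(Z,Z')$ is invariant. Choose $\iota>0$ so that, with positive probability, every finite $U\subset Z'$ has at least $\iota|U|$ boundary edges in $Z'$. Replace $Z'$ by the empty graph outside this invariant event. We still have $\P(o\in Z')>0$.

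Suppose that $(Z,W)$ is invariant and $Z\setminus W$ has finite components. Glue this pair to $(Z,Z')$. For each component $U$ of $Z'\setminus W$ and each of its boundary edges in $Z'$, let the endpoint in $W$ spread unit mass evenly over $U$. The mass-transport principle gives
\[
\iota\,\P(o\in Z'\setminus W)\le d\,\P(o\in W).
\]
Thus $\P(o\in W)\ge\iota\,\P(o\in Z')/(\iota+d)$, and this positive bound does not depend on $W$.
\end{proof}

We end with two questions that these arguments leave open. Theorem~\ref{t.gap} needs an infinite subgroup with property (T), and we do not know whether it holds on $T_3\square C_n$. We also do not know whether supercritical Bernoulli percolation can be symmetrizing on some nonexact group.

\end{document}
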